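\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Harnack inequalities by a two-point maximum principle]
{Dimension-free Harnack inequalities for conjugate heat equations
by a two-point maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a family of complete Riemannian metrics evolve under a geometric flow.
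We give a short proof of the dimension-free Harnack inequality of Cheng and
Thalmaier for the conjugate heat semigroup, with the same hypotheses and
constants. The proof compares the logarithms of two solutions at a single
maximum point, and its only geometric input is the first and second variation
of arc length. No derivative formula, Bochner identity or coupled process is
used. The theorem of Cheng and Thalmaier contains a second inequality, which
turns out to be false in general. The same argument proves a sharp
replacement, and with it the second inequality for exactly those parameters
for which it is true.
\end{abstract}

\maketitle

\section{Introduction}

Let $(g_t)_{t\in[0,T[}$, $0<T\le\infty$, be a $C^1$ family of complete
Riemannian metrics on a connected manifold $M$ without boundary, evolving by
$\partial_tg_t=-2h_t$. We write $d_t$, $\nabla^t$ and $\Delta_t$ for the
distance, gradient and Laplacian of $g_t$. Given
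$\phi\in C^{1,2}([0,T[\times M)$, put $L_t=\Delta_t-\nabla^t\phi_t$. The
measures $\mu_t=\e^{-\phi_t}\vol_t$ satisfy
$\partial_t\mu_t=-\varrho_t\mu_t$ with
$\varrho_t=\partial_t\phi_t+\tr_{g_t}h_t$. Taking the adjoint of the heat
operator with respect to these measures leads to the conjugate heat equation
\begin{equation}\label{conj}
  (\partial_s+L_s)u=\varrho_su .
\end{equation}

\begin{example}
For the Ricci flow with $\phi=0$, the potential $\varrho$ is the scalar
curvature, and \eqref{conj} is the equation studied by Perelman \cite{Pe}.
For his modified Ricci flow the measure $\mu_t$ does not depend on $t$, so
that $\varrho=0$.
\end{example}

Equation \eqref{conj} is solved backward from time $t$ by the Feynman--Kac
semigroup
\[
  P^\varrho_{s,t}f(x)=\E^{(s,x)}\big[\e^{-A_{s,t}}f(X_t)\big],\qquad
  A_{s,t}=\int_s^t\varrho_\tau(X_\tau)\,d\tau .
\]
Here $X$ is the diffusion generated by $L_t$, which is assumed not to explode.
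Throughout we work under the hypotheses of Cheng and Thalmaier \cite{CT}:
$\varrho$ is bounded below (on compact time intervals suffices), and there are
continuous functions $K,\kappa$ on $[0,T[$ such that
\begin{equation}\label{hyp}
  \Ric_t-\tfrac12\partial_tg_t+\Hess_t(\phi_t)\ge K(t)g_t,\qquad
  |\nabla^t\varrho_t|_t\le\kappa(t).
\end{equation}
The constants in the Harnack inequalities are
\begin{gather*}
  \alpha(s,t)=\int_s^t\e^{2\int_s^\tau K}\,d\tau,\qquad
  \ell(s,t)=\int_s^t\kappa(\tau)\,\e^{-\int_s^\tau K}\,d\tau,\\
  \eta(s,t)=\int_s^t\e^{2\int_s^\tau K}\,\ell(s,\tau)\,d\tau .
\end{gather*}
The main result of \cite{CT}, Theorem 4.1(i) there, states that for $p>1$,
$s<t$ and bounded measurable $f\ge0$,
\begin{equation}\label{CT1}
\begin{split}
  (P^\varrho_{s,t}f)^p(x)\le{}&P^\varrho_{s,t}f^p(y)\,
  \exp\Big((p-1)\int_s^t\sup\varrho_\tau^-\,d\tau\Big)\\
  &\times\exp\Big(\frac{p\,d_s^2(x,y)}{4(p-1)\alpha(s,t)}
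  +\frac{p\,\eta(s,t)}{\alpha(s,t)}\,d_s(x,y)\Big).
\end{split}
\end{equation}
The heat kernel bounds and the supercontractivity criterion of \cite{CT} are
derived from this inequality.

Inequalities of this type go back to Wang \cite{Wa}. The case of evolving
metrics without potential is due to Cheng \cite{Ch}, and Feynman--Kac
semigroups on static manifolds were studied by Thompson \cite{Th}. The proofs
known to us are of two kinds. In the first, one establishes a gradient
estimate for the semigroup and integrates it along a geodesic
\cite{Wa,ATW09}. This is the route of \cite{CT}, where the gradient estimate
comes from a derivative formula, obtained by stochastic calculus on the frame
bundle over space-time. In the second, one forces two diffusions to meet and
applies Girsanov's theorem \cite{ATW06}. This requires the construction of a
coupling and an It\^o formula for the distance that accounts for the cut
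locus.

In this paper we prove \eqref{CT1} directly, without either of these
intermediate constructions. The functions $U=\log P^\varrho_{s,t}f$ and
$Z=\frac1p\log P^{p\varrho}_{s,t}f^p$ satisfy
\[
  (\partial_s+L_s)U+|\nabla^sU|^2=\varrho_s,\qquad
  (\partial_s+L_s)Z+p\,|\nabla^sZ|^2=\varrho_s .
\]
At a maximum of $U(s,x)-Z(s,y)-\Phi(s,d_s(x,y))$ with $x\neq y$, both
gradients have length $\Phi'$, the derivative of $\Phi$ in the distance
variable. Subtracting the two equations therefore leaves a surplus
$(p-1)\Phi'^2$. This allows $\Phi$ to be a quadratic polynomial in the
distance which becomes infinite off the diagonal at time $t$, and its
coefficients are those in \eqref{CT1}. Non-compactness needs no cut-off or
Lyapunov function: a Dirichlet condition confines $x$, and the growth of
$\Phi$ then confines $y$.

Two-point maximum principles are a well-established tool. They appear in the
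work of Ishii and Lions \cite{IL}, and Porretta and Priola \cite{PP} use them
as an analytic counterpart of coupling. On manifolds they were developed for
moduli of continuity by Andrews and Clutterbuck \cite{AC}; see \cite{An,LW}
for super Ricci flows. Lemma \ref{two-point} below is a version of this known
computation with parallel vector fields, which also underlies \cite{Ke,MT},
and it handles the cut locus by Calabi's device \cite{Ca}. The work closest to
ours is that of Andrews, Hauer and Slegers \cite{AHS}. They apply a
multi-point maximum principle to the logarithm of one solution at two
different times, and obtain dimension-dependent Harnack inequalities of
Li--Yau type for Schr\"odinger operators on static manifolds. Our contribution
is the comparison of the two different functions $U$ and $Z$, with the
one-sided localization just described. We have not found this proof of a
dimension-free Harnack inequality in the literature.

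Part (ii) of \cite[Theorem 4.1]{CT} asserts in addition that
\begin{equation}\label{CT2}
\begin{split}
  (P^\varrho_{s,t}f)^p(x)\le{}&P^\varrho_{s,t}f^p(y)\,
  \E^{(s,y)}\big[\e^{-(p-1)A_{s,t}}\big]\\
  &\times\exp\Big(\frac{p\,d_s^2(x,y)}{4(p-1)\alpha(s,t)}
  +\frac{2p\,\eta(s,t)}{\alpha(s,t)}\,d_s(x,y)\Big).
\end{split}
\end{equation}
(We quote the arXiv version of \cite{CT}, and have not compared it with the
journal text.) This cannot be proved as stated, because it is false in
general. For $f=1$ and $x=y$ it reads
$(\E\,\e^{-A_{s,t}})^{p-1}\le\E\,\e^{-(p-1)A_{s,t}}$, which contradicts
Jensen's inequality when $p<2$ and $A_{s,t}$ is not deterministic. We prove a
sharp substitute valid for all $p>1$, and deduce \eqref{CT2} for all
parameters for which it holds. The applications in \cite{CT} do not use
\eqref{CT2}.

Section \ref{sec2} contains the computation at a maximum point, and Section
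\ref{sec3} turns it into a comparison principle. In Section \ref{sec4} we
deduce \eqref{CT1} and the substitute for \eqref{CT2}. Section \ref{sec5},
which is not needed for these proofs, determines the range of validity of
\eqref{CT2}.

\section{Two-point functions on evolving manifolds}\label{sec2}

For a function $\Phi(s,r)$ of time and distance we write
$\Phi'=\partial_r\Phi$. Norms and gradients at time $s$ refer to $g_s$.

\begin{lemma}\label{two-point}
Let $U$ and $Z$ be $C^{1,2}$ near $(s,x)$ and $(s,y)$ respectively, and let
$\Phi$ be $C^{1,2}$ with $\Phi'\ge0$. Suppose that
\[
  (\sigma,x',y')\mapsto U(\sigma,x')-Z(\sigma,y')
  -\Phi\big(\sigma,d_\sigma(x',y')\big),\qquad\sigma\ge s,
\]
has a local maximum at $(s,x,y)$, and put $r=d_s(x,y)$. Then
$|\nabla U|(s,x)=|\nabla Z|(s,y)$, the common value is $\Phi'(s,r)$ if $r>0$,
and
\begin{equation}\label{key}
  (\partial_s+L_s)U(s,x)-(\partial_s+L_s)Z(s,y)
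  \le\partial_s\Phi(s,r)-K(s)\,r\,\Phi'(s,r).
\end{equation}
\end{lemma}

\begin{proof}
If $r=0$, restrict to $x'=y'$. Then $U-Z-\Phi(\cdot,0)$ has a local maximum at
$(s,x)$, and the assertions follow.

Let $r>0$, and let $\gamma\colon[0,r]\to M$ be a minimizing unit speed
$g_s$-geodesic from $x$ to $y$. For a vector field $E$ along $\gamma$ put
$\gamma_\eps=\exp_\gamma(\eps E)$, using the exponential map of $g_s$, and let
$\Lambda(\sigma,\eps)$ be the $g_\sigma$-length of $\gamma_\eps$. Length
dominates distance, with equality at $(s,0)$, and $\Phi'\ge0$. Hence
\[
  G(\sigma,\eps)=U(\sigma,\gamma_\eps(0))-Z(\sigma,\gamma_\eps(r))
  -\Phi\big(\sigma,\Lambda(\sigma,\eps)\big),\qquad\sigma\ge s,
\]
has a local maximum at $(s,0)$. At this point
$\partial_\eps\Lambda=\langle E,\dot\gamma\rangle\big|_0^r$ and
$\partial_\eps G=0$. Since $E$ is arbitrary,
\[
  \nabla U(s,x)=-\Phi'\,\dot\gamma(0),\qquad
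  \nabla Z(s,y)=-\Phi'\,\dot\gamma(r).
\]
This proves the statement on the gradients, and also gives
\[
  -\langle\nabla\phi_s,\nabla U\rangle(x)
  +\langle\nabla\phi_s,\nabla Z\rangle(y)
  =-\Phi'\int_0^r\Hess_s(\phi_s)(\dot\gamma,\dot\gamma).
\]
Next let $E$ run through a parallel orthonormal frame along $\gamma$. For
these fields $\partial_\eps\Lambda=0$ and
$\partial_\eps^2\Lambda=-\int_0^r\langle R(E,\dot\gamma)\dot\gamma,E\rangle$
at $(s,0)$, where $R$ is the curvature tensor of $g_s$. Summing the
inequalities $\partial_\eps^2G\le0$, we get
\[
  \Delta_sU(s,x)-\Delta_sZ(s,y)
  \le-\Phi'\int_0^r\Ric_s(\dot\gamma,\dot\gamma).
\]
Finally, $\partial_\sigma G\le0$ reads
\[
  \partial_sU(s,x)-\partial_sZ(s,y)
  \le\partial_s\Phi+\Phi'\int_0^r\tfrac12(\partial_sg_s)(\dot\gamma,\dot\gamma).
\]
Adding the last three displays and using \eqref{hyp} gives \eqref{key}.
\end{proof}

\section{Comparison principle}\label{sec3}

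In this section and the next, the formula defining $\varrho$ plays no role.
The potential may be any continuous function that is bounded below and
satisfies \eqref{hyp}.

Fix $t\in{]0,T[}$. We use only the two standard facts which express that
$P^\varrho_{s,t}f$ is the minimal solution of \eqref{conj}; see
\cite[Chapter 3]{Fr1}, \cite[Chapter 6]{Fr2}, and \cite{Li} for coefficients
of low regularity in time. They apply equally to the potential $p\varrho$.
\begin{enumerate}[(F1)]
\item For $f\in C_b(M)$, the function $(s,x)\mapsto P^\varrho_{s,t}f(x)$ is
continuous on $[0,t]\times M$ and is a $C^{1,2}$ solution of \eqref{conj} on
$[0,t[\times M$.
\item Let $0\le f\in C_c(M)$, and let $D$ be a smooth relatively compact
domain containing its support ($D=M$ if $M$ is compact). There is a continuous
function $u_D\ge0$ on $[0,t]\times\bar D$ which is a $C^{1,2}$ solution of
\eqref{conj} on $[0,t[\times D$, equals $f$ at time $t$, and vanishes on
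$[0,t]\times\partial D$. As $D\uparrow M$, we have
$u_D(s,\cdot)\uparrow P^\varrho_{s,t}f$.
\end{enumerate}

We also note that $d_s(x,y)$ is jointly continuous, and that the set
\begin{equation}\label{compact}
  \{(s,x,y)\in[0,t]\times\bar D\times M:\ d_s(x,y)\le c\}
\end{equation}
is compact for every $c$. Both facts hold because closed $g_{s_0}$-balls are
compact and $g_s\to g_{s_0}$ uniformly on each of them as $s\to s_0$.

\begin{proposition}\label{comparison}
Let $0\le f\in C_c(M)$. Let $Z$ be continuous and bounded below on
$[0,t]\times M$, and $C^{1,2}$ for $s<t$. Let $\Phi(s,r)=a(s)r^2+b(s)r$, where
$a,b\in C^1([0,t])$ are non-negative and $a+b>0$. Suppose that, for some
function $H(s,\lambda)\ge0$,
\begin{enumerate}[\rm(a)]
\item $(\partial_s+L_s)Z+|\nabla Z|^2+H(s,|\nabla Z|)\le\varrho_s$ for $s<t$;
\item $\partial_s\Phi-Kr\Phi'+\kappa r\le H(s,\Phi')$ for $s<t$ and $r>0$;
\item $\log f(x)\le Z(t,y)+\Phi(t,d_t(x,y))$ for all $x,y\in M$.
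\end{enumerate}
Then, for all $s\in[0,t]$ and $x,y\in M$,
\[
  \log P^\varrho_{s,t}f(x)\le Z(s,y)+\Phi\big(s,d_s(x,y)\big).
\]
\end{proposition}

\begin{proof}
Put $U=\log u_D$, with $\log0=-\infty$. By (F2) it suffices to show that, for
every $D$ and every $\eps>0$,
\[
  \Psi(s,x,y)=U(s,x)-Z(s,y)-\Phi\big(s,d_s(x,y)\big)-\eps(t-s)\le0
\]
on $[0,t]\times\bar D\times M$. Suppose not. Since $U$ and $-Z$ are bounded
above and $\Phi\to\infty$ uniformly as $r\to\infty$, the set $\{\Psi\ge0\}$
lies in a compact set \eqref{compact}. So $\Psi$ attains a positive maximum at
some point $(s,x,y)$. Here $s<t$ by (c), and $x\in D$ because $u_D(s,x)>0$.

Near $(s,x)$ we have $(\partial_s+L_s)U+|\nabla U|^2=\varrho_s$. Subtract (a)
at $(s,y)$ and apply Lemma \ref{two-point} to $\Phi+\eps(t-s)$. The squared
gradients cancel, and with $r=d_s(x,y)$ we obtain
\[
  \varrho_s(x)-\varrho_s(y)+H\big(s,|\nabla Z|(s,y)\big)
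  \le\partial_s\Phi-\eps-Kr\Phi'.
\]
As $\varrho_s(y)-\varrho_s(x)\le\kappa r$, this gives
\[
  H\big(s,|\nabla Z|(s,y)\big)<\partial_s\Phi-Kr\Phi'+\kappa r .
\]
If $r>0$, then $|\nabla Z|(s,y)=\Phi'$, and this contradicts (b). If $r=0$,
the right-hand side vanishes, and this contradicts $H\ge0$.
\end{proof}

\section{Dimension-free Harnack inequalities}\label{sec4}

\begin{theorem}\label{main}
Suppose that $\varrho$ is bounded below and that \eqref{hyp} holds. Let $p>1$,
$0\le s<t<T$ and $x,y\in M$, and let $f\ge0$ be bounded and measurable.
\begin{enumerate}[\rm(i)]
\item Inequality \eqref{CT1} holds. More precisely,
\begin{equation}\label{H1}
  (P^\varrho_{s,t}f)^p(x)\le P^{p\varrho}_{s,t}f^p(y)\,
  \exp\Big(\frac{p\,d_s^2(x,y)}{4(p-1)\alpha(s,t)}
  +\frac{p\,\eta(s,t)}{\alpha(s,t)}\,d_s(x,y)\Big).
\end{equation}
\item We also have
\begin{equation}\label{H2}
\begin{split}
  (P^\varrho_{s,t}f)^p(x)\le{}&P^\varrho_{s,t}f^p(y)\,
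  \big(P^\varrho_{s,t}1(y)\big)^{p-1}\\
  &\times\exp\Big(\frac{p\,d_s^2(x,y)}{4(p-1)\alpha(s,t)}
  +p\,\ell(s,t)\,d_s(x,y)\Big).
\end{split}
\end{equation}
\end{enumerate}
\end{theorem}

The form \eqref{H1} also occurs as an intermediate step in \cite{CT}.

\begin{proof}
Inequality \eqref{H1} implies \eqref{CT1}, since
$-A_{s,t}\le\int_s^t\sup\varrho^-_\tau\,d\tau$. In proving \eqref{H1} and
\eqref{H2} we may assume that $f\in C_c(M)$. Indeed, each term is an integral
of $f$ or $f^p$ against a finite Borel measure, and $C_c(M)$ is dense in $L^p$
of the sum of these measures. We may also assume that $\varrho\ge0$ on
$[0,t]\times M$, since adding a constant to $\varrho$ multiplies both sides by
the same factor. From now on $s$ varies in $[0,t]$, and $\delta>0$. Directly
from the definitions,
\begin{equation}\label{odes}
  \partial_s\alpha=-1-2K\alpha,\qquad
  \partial_s\ell=K\ell-\kappa,\qquad
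  \partial_s\eta=-K\eta-\kappa\alpha .
\end{equation}

\smallskip
(i) The function $v=P^{p\varrho}_{s,t}f^p+\delta$ satisfies
$(\partial_s+L_s)v\le p\varrho_sv$. Hence $Z=\frac1p\log v$ is bounded below
and satisfies condition (a) of Proposition \ref{comparison} with
$H(s,\lambda)=(p-1)\lambda^2$. For $t'\in{]t,T[}$ put
\[
  a(s)=\frac1{4(p-1)\alpha(s,t')},\qquad
  b(s)=\frac{\eta(s,t')}{\alpha(s,t')} .
\]
By \eqref{odes},
\begin{equation}\label{riccati}
  \dot a-2Ka=4(p-1)a^2,\qquad \dot b-Kb+\kappa=4(p-1)ab .
\end{equation}
So $\Phi=ar^2+br$ satisfies (b):
\[
  \partial_s\Phi-Kr\Phi'+\kappa r=4(p-1)(a^2r^2+abr)\le(p-1)(2ar+b)^2 .
\]
Condition (c) follows from
\begin{equation}\label{terminal}
  f^p(x)\le\big(f^p(y)+\delta\big)\exp\big(p\,a(t)\,d_t^2(x,y)\big),
\end{equation}
which holds once $t'$ is close enough to $t$. To see this, choose $r_0>0$ by
uniform continuity so that $f^p(x)\le f^p(y)+\delta$ when $d_t(x,y)\le r_0$.
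For the remaining pairs it suffices that
$\sup f^p\le\delta\exp(p\,a(t)r_0^2)$, and $a(t)\to\infty$ as
$t'\downarrow t$. Now apply Proposition \ref{comparison}, and let
$t'\downarrow t$ and then $\delta\downarrow0$. This proves \eqref{H1}.

\smallskip
(ii) Write $\ell=\ell(s,t)$. The functions
$V=\log(P^\varrho_{s,t}f^p+\delta)$ and $W=\log(P^\varrho_{s,t}1+\delta)$ both
satisfy (a) with $H=0$.

First apply Proposition \ref{comparison} with $Z=W$, $H=0$ and
$\Phi=\big(\ell+\delta\,\e^{-\int_s^tK}\big)r$ to compactly supported
functions increasing to $1$. Condition (b) holds with equality by
\eqref{odes}, and (c) holds because $W(t,\cdot)\ge0$. Letting
$\delta\downarrow0$ gives
$P^\varrho_{s,t}1(x)\le P^\varrho_{s,t}1(y)\,\e^{\ell\,d_s(x,y)}$. Hence
$|\nabla W|\le\ell$ for every $\delta>0$.

Now take $Z=\frac1pV+\frac{p-1}pW$. Since
\[
  \tfrac1p|\nabla V|^2+\tfrac{p-1}p|\nabla W|^2
  =|\nabla Z|^2+(p-1)|\nabla Z-\nabla W|^2,
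\]
condition (a) holds with $H(s,\lambda)=(p-1)\big((\lambda-\ell)^+\big)^2$. Let
$\Phi=ar^2+\ell r$ with $a$ as in (i). By \eqref{odes} and \eqref{riccati},
\[
  \partial_s\Phi-Kr\Phi'+\kappa r=4(p-1)a^2r^2=H(s,\Phi'),
\]
which is (b). Condition (c) follows from \eqref{terminal} and
$W(t,\cdot)\ge0$. Proposition \ref{comparison} and the same two limits give
\eqref{H2}.
\end{proof}

\section{Range of validity of the second inequality}\label{sec5}

If $\kappa=0$ on $[s,t]$, then $A_{s,t}$ is deterministic and \eqref{CT2}
coincides with \eqref{H2}. The remaining cases are settled as follows.

\begin{theorem}\label{range}
Fix $p>1$, $0\le s<t<T$ and continuous functions $K$ and $\kappa\ge0$, with
$\kappa\not\equiv0$ on $[s,t]$. Then \eqref{CT2} holds for all $f,x,y$ and all
$(M,g,\phi)$ satisfying the hypotheses of the introduction if and only if
\begin{equation}\label{cond}
  p\ge2\qquad\text{and}\qquad\ell(s,t)\le\frac{2\eta(s,t)}{\alpha(s,t)} .
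\end{equation}
\end{theorem}

\begin{proof}
Under \eqref{cond}, inequality \eqref{CT2} follows from \eqref{H2} and
Jensen's inequality.

For the converse, let $M=\R$ and $m(\tau)=\e^{-\int_s^\tau K}$, and put
\[
  g_\tau=m(\tau)^2\,dx^2,\qquad
  \phi_\tau(x)=\psi(x)\int_0^\tau\kappa m-\int_0^\tau K,
\]
where $\psi$ is smooth and convex with $0\le\psi'\le1$. Then
$h_\tau=K(\tau)g_\tau$ and $\varrho_\tau=\kappa(\tau)m(\tau)\psi$. So
\eqref{hyp} holds, $d_s(x,y)=|x-y|$, and the diffusion solves
\[
  dX_\tau=\sqrt2\,m(\tau)^{-1}dB_\tau
  -m(\tau)^{-2}\Big(\int_0^\tau\kappa m\Big)\psi'(X_\tau)\,d\tau
\]
with a standard Brownian motion $B$.

Suppose that \eqref{CT2} holds whenever $\psi$ is bounded below. By monotone
convergence it extends to $f(z)=\e^{\lambda z}$. We claim that, for these $f$,
it also holds when $\psi(x)=x$. Choose $\psi_N$ as above, bounded below and
equal to $x$ on $[-N,\infty[$, and drive all diffusions by the same $B$. Almost
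surely, for large $N$, the path and the functional $A_{s,t}$ for $\psi_N$
coincide on $[s,t]$ with those for $\psi(x)=x$. The drifts are bounded
uniformly in $N$, and $|\psi_N(x)|\le|x|$. All integrands are therefore
dominated by
$C\exp\big(C\sup_{\tau\in[s,t]}|\int_s^\tau m^{-1}dB|\big)$ for some $C$
independent of $N$. This variable is integrable, so the claim follows by
dominated convergence.

Now let $\psi(x)=x$, and omit the arguments $(s,t)$ of $\alpha,\ell,\eta$.
Then $X_\tau=x+Y_\tau$, where the Gaussian process $Y$ does not depend on the
starting point $x$, and $Y_t$ has variance $2\alpha$. Moreover
$A_{s,t}=\ell x+A$, where $A=\int_s^t\kappa mY\,d\tau$ is Gaussian with
variance $\sigma^2>0$. Put $c=\E\,\e^{-A}=P^\varrho_{s,t}1(0)$ and
$\nu=\E Y_t-\operatorname{Cov}(A,Y_t)$. For $f(z)=\e^{\lambda z}$ we get
\[
  P^\varrho_{s,t}f(x)
  =c\,\exp\big((\lambda-\ell)x+\lambda\nu+\lambda^2\alpha\big).
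\]
Taking $y=0$, $x=-r\le0$ and $\lambda=-r/(2(p-1)\alpha)$ gives
\begin{equation}\label{equality}
  (P^\varrho_{s,t}f)^p(x)=P^\varrho_{s,t}f^p(0)\,c^{p-1}
  \exp\Big(\frac{p\,r^2}{4(p-1)\alpha}+p\,\ell\,r\Big).
\end{equation}
On the other hand,
$\E\,\e^{-(p-1)A}=c^{p-1}\exp\big(\tfrac12(p-1)(p-2)\sigma^2\big)$. Thus
\eqref{CT2} forces
\[
  p\Big(\ell-\frac{2\eta}{\alpha}\Big)r\le\tfrac12(p-1)(p-2)\sigma^2
  \qquad\text{for all }r\ge0 .
\]
Taking $r=0$, and then letting $r\to\infty$, yields \eqref{cond}.
\end{proof}

\begin{example}
If $K=0$ and $\kappa>0$ is constant, then $\ell=\kappa(t-s)=2\eta/\alpha$, so
\eqref{CT2} is valid exactly for $p\ge2$. If $K=-1$ and $\kappa=1$, then
\[
  \frac{2\eta}{\alpha}=2\tanh\frac{t-s}2<\e^{t-s}-1=\ell,
\]
so \eqref{CT2} fails for every $p>1$.
\end{example}

\begin{remark}
Identity \eqref{equality} is the case of equality in \eqref{H2}. Together with
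the approximation above, it shows that the exponent in \eqref{H2} cannot be
lowered for any $p$, $K$, $\kappa$ or distance $r$. The gap in the derivation
of \eqref{CT2} in \cite{CT} is its last step, which bounds
$\E[\e^{-pA_{s,t}}f^p(X_t)]$ by
$\E[\e^{-A_{s,t}}f^p(X_t)]\,\E[\e^{-(p-1)A_{s,t}}]$. For $f=1$, Chebyshev's
association inequality gives the opposite bound.
\end{remark}

\end{document}
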